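\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\hat{\mathfrak{g}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\un}{\underline}

\begin{document}
\title[Combinatorial ideals in all affine types]{Enumeration of combinatorial ideals for all affine Lie algebras}
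\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the number of equivalence classes of combinatorial ideals, in the sense of Baur and Mazorchuk, for every affine Kac--Moody algebra, twisted or untwisted. Previously it was known in the untwisted types $A$ and $B$. For untwisted algebras we also give a type-independent formula for this number, and we count the supports of arbitrary ideals, which answers a question of Baur and Mazorchuk.
\end{abstract}
\maketitle

\section{Introduction and description of the results}\label{s1}

Fix a Borel subalgebra $\mathfrak b=\mathfrak h\oplus\mathfrak n_+$ in a complex simple Lie algebra $\g$ with Coxeter number $h$ and exponents $m_1,\dots,m_n$. The ideals of $\mathfrak b$ lying in $\mathfrak n_+$ are called \emph{ad-nilpotent}. The number of all such ideals, and the number of those which contain no simple root space, are
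\[
\Cat=\prod_{i=1}^n\frac{h+m_i+1}{m_i+1}\qquad\text{and}\qquad
\Cat^+=\prod_{i=1}^n\frac{h+m_i-1}{m_i+1},
\]
respectively, see \cite{CP} and \cite[Theorem~5.7]{So}.

Baur and Mazorchuk \cite{BM} posed an affine version of this problem. Consider an affine Kac--Moody algebra $\hg$, its standard Borel subalgebra $\hat{\mathfrak b}=\hat{\mathfrak h}\oplus\hat{\mathfrak n}_+$, and its minimal positive imaginary root $\delta$. By an \emph{ideal} we mean an ideal $\mathfrak i$ of $\hat{\mathfrak b}$ contained in $\hat{\mathfrak n}_+$. Its \emph{support} consists of the roots $\alpha$ with $\mathfrak i\cap\hg_\alpha\neq0$. It is \emph{combinatorial} if it has finite codimension and is a sum of entire root spaces. Two ideals are \emph{equivalent} if their supports differ by a multiple of $\delta$. We write $\bb=\bb(\hg)$ for the number of equivalence classes of combinatorial ideals.

It is shown in \cite{BM} that $\bb$ is finite for untwisted $\hg$. The main theorem of that paper expresses $\bb(\hat{\mathfrak{sl}}_n)$ as the value of a quadratic form on a recursively defined matrix which counts Dyck paths. A closed form of this expression is known; we believe it is due to Krattenthaler, see A194460 and A200613 in \cite{OEIS}. Nilsson \cite{Ni}, with a summation performed by Krattenthaler, settled type $B_n^{(1)}$. To the best of our knowledge, no other type has been treated. We solve the problem in all types, which we label as in \cite{Ka}.

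\begin{theorem}\label{tmain}
The number $\bb$ is finite for every affine Kac--Moody algebra. In the classical types it is given by
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{ll|l}
A_{n-1}^{(1)},&n\geq2&(n+2)\binom{2n-1}{n-1}-2^{2n-1}\\
B_n^{(1)},&n\geq3&(3n+5)4^{n-1}-2(3n-1)\binom{2n-2}{n-1}\\
C_n^{(1)},&n\geq2&(n+1)4^n-2n\binom{2n}{n}\\
D_n^{(1)},&n\geq4&(18n+25)2^{2n-5}-4n\binom{2n-2}{n-1}-2(n-2)\binom{2n-4}{n-2}\\
A_{2n}^{(2)},&n\geq1&(2n+3)4^n-(4n+1)\binom{2n}{n}\\
A_{2n-1}^{(2)},&n\geq3&(6n+7)4^{n-1}-3n\binom{2n}{n}\\
D_{n+1}^{(2)},&n\geq2&(n+2)4^n-2n\binom{2n}{n}
\end{array}
\]
and in the exceptional types by
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c|c}
G_2^{(1)}&F_4^{(1)}&E_6^{(1)}&E_7^{(1)}&E_8^{(1)}&D_4^{(3)}&E_6^{(2)}\\\hline
36&1036&12464&74312&505920&80&1588
\end{array}
\]
\end{theorem}

The first two lines are the known results mentioned above. Our method gives short proofs of them as well.

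The formula of \cite{BM} has an analogue for every untwisted algebra $\hg=\g^{(1)}$. Let $\Lambda$ be the set of coroots of the long positive roots of $\g$, where all roots count as long if there is only one length. To each $\mu\in\Lambda$ we attach two integers $\bc(\mu)$ and $\ba(\mu)$, which count certain ad-nilpotent ideals, see \eqref{eqca}. Outside types $A$ and $C$ they are computed by a single recursion along the Dynkin diagram (Proposition~\ref{prec}).

\begin{theorem}\label{tuni}
For $\hg=\g^{(1)}$, the number $\bb$ equals the number of ordered pairs $(\mathfrak i,\mathfrak j)$ of ad-nilpotent ideals of $\mathfrak b$ with $[\mathfrak i,\mathfrak j]=0$. Moreover,
\begin{equation}\label{equni}
\bb=2\sum_{\substack{\mu\in\Lambda\\ \mu\text{ not simple}}}\bc(\mu)\ba(\mu)
+\sum_{i}\ba(\alpha_i^\vee)^2-\sum_{\{i,j\}}\ba(\alpha_i^\vee+\alpha_j^\vee)^2,
\end{equation}
where $i$ runs over the long nodes of the Dynkin diagram of $\g$ and $\{i,j\}$ over the edges joining two long nodes.
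\end{theorem}

One can also drop the assumption that the ideals are combinatorial. An explicit formula for the resulting number of classes, for all untwisted algebras, was asked for in \cite[Section~4.2]{BM}. For a set $Y$ of nodes of the affine diagram, let $Y^\perp$ be the set of nodes which neither belong to $Y$ nor are adjacent to it. For a proper subdiagram, define $\Cat$ and $\Cat^+$ as products over its components.

\begin{theorem}\label{tsupp}
Let $\hg=\g^{(1)}$ with $\g$ of rank $n$. The number of equivalence classes of all nonzero ideals is
\[
\bb+\sum_{1\leq|Y|\leq n-1}\Cat^+(Y)\Cat(Y^\perp),
\]
where $Y$ runs over sets of nodes of the affine Dynkin diagram.
\end{theorem}

Section~\ref{s2} reduces the computation of $\bb$ to a finite poset. Section~\ref{s3} deals with the classical types by counting lattice paths. In Section~\ref{s4} we prove Theorem~\ref{tuni} and treat the exceptional types. Theorem~\ref{tsupp} is proved in Section~\ref{s5}.

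\section{Combinatorial ideals and a finite poset}\label{s2}

\subsection{The root order}
Let $\hg$ have type $X_N^{(r)}$, root system $\hat\Delta$, simple roots $\alpha_0,\dots,\alpha_n$, and Chevalley generators $x_i\in\hg_{\alpha_i}$. We use the following facts from \cite[Chapters~5 and~6]{Ka}. The invariant form on the root lattice is positive semidefinite with radical $\mathbb Z\delta$, and $\delta$ involves every simple root. The imaginary roots are the nonzero multiples of $\delta$. If $\alpha$ is a real root of maximal length, then $\alpha+k\delta$ is a root exactly when $r$ divides $k$. For any other real root, $\alpha+k\delta$ is a root for all $k\in\mathbb Z$.

We write $\alpha\leq\beta$ if $\beta-\alpha$ is a sum of simple roots, and similarly for coroots. \emph{Upper} and \emph{lower sets} of a poset are the subsets closed upwards and downwards; the empty set is allowed. The next lemma is proved in \cite[Section~2.3]{BM} by a case analysis for untwisted $\hg$ and $\beta\leq\delta$. A standard argument gives it in general.

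\begin{lemma}\label{lchain}
Any two positive roots $\alpha<\beta$ are joined by a chain of roots in which each step adds a simple root.
\end{lemma}

\begin{proof}
By induction on the height of $\eta=\beta-\alpha$, it suffices to find $\alpha_i\leq\eta$ such that $\alpha+\alpha_i$ or $\beta-\alpha_i$ is a root. If $\eta\notin\mathbb Z\delta$, then $(\eta,\eta)>0$, so $(\eta,\alpha_i)>0$ for some $\alpha_i\leq\eta$. Hence $(\alpha,\alpha_i)<0$ or $(\beta,\alpha_i)>0$, and this $i$ works. If $\eta\in\mathbb Z\delta$, then $\alpha_i\leq\eta$ for all $i$, and some $\beta-\alpha_i$ is a root because $\beta$ is not simple.
\end{proof}

\subsection{The poset $P$}
Put
\[
P=\{\alpha\in\hat\Delta:0<\alpha<r\delta\}.
\]
This is a finite poset with the order-reversing involution $\alpha\mapsto r\delta-\alpha$. By Lemma~\ref{lchain}, its covers are the pairs of roots differing by a simple root. For $r=1$ the following statement is contained in \cite[Section~2]{BM}.

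\begin{proposition}\label{pposet}
The number $\bb$ equals the number of upper sets of $P$, and hence also the number of lower sets of $P$.
\end{proposition}

\begin{proof}
If $\alpha$ and $\alpha+\alpha_i$ are roots, then $[x_i,\hg_\alpha]\neq0$ by $\mathfrak{sl}_2$-theory. By Lemma~\ref{lchain}, a sum of positive root spaces is therefore an ideal if and only if its support is an upper set of $\hat\Delta_+$.

For every root $\alpha$, the element $\alpha-kr\delta$ is a root or zero. So $kr\delta$ is comparable with every root. Consequently the nonempty upper sets of $\hat\Delta_+$ are the sets
\[
(kr\delta+U)\cup\{\alpha\in\hat\Delta:\alpha\geq(k+1)r\delta\},
\]
with a uniquely determined $k\geq0$ and upper set $U\subset P$. Each of them is cofinite, and in particular contains real roots of maximal length. Two of them can thus differ only by a multiple of $r\delta$, and this happens exactly when they have the same $U$.
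\end{proof}

\section{Enumeration in the classical types}\label{s3}

\subsection{Some lattice path combinatorics}
A \emph{path of length $m$} is a sequence $(q_0,\dots,q_m)$ of integers with $|q_x-q_{x+1}|=1$ for all $x$. For $m\geq1$, $N\geq2$ and a parity $\kappa$, consider the \emph{strip}
\[
\{(x,y)\in\mathbb Z^2:0\leq x\leq m,\ 0<y<N,\ x+y\not\equiv\kappa\ (\mathrm{mod}\ 2)\},
\]
where $(x,y)\leq(x',y')$ means $|x-x'|\leq y'-y$. The assignment $q\mapsto\{(x,y):y<q_x\}$ is a bijection from the paths of length $m$ in $\{0,\dots,N\}$ with $q_0\equiv\kappa$ onto the lower sets of the strip. Let $\bw(m,N,\kappa)$ be their number.

\begin{lemma}\label{lpaths}
For $m\leq N+1$ we have
\[
\bw(m,N,\kappa)=2^m\,|\{s:0\leq s\leq N,\ s\equiv\kappa\}|-u_\kappa(m)-u_{N-\kappa}(m),
\]
where subscripts are read modulo $2$ and
\begin{align*}
u_0(2k)&=k\tbinom{2k}{k},& u_1(2k)&=(k+\tfrac12)\tbinom{2k}{k}-\tfrac12 4^k,\\
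u_0(2k-1)&=\tfrac k2\tbinom{2k}{k},& u_1(2k-1)&=\tfrac k2\tbinom{2k}{k}-4^{k-1}.
\end{align*}
\end{lemma}

\begin{proof}
Define $u_\kappa(m)$ as the number of paths of length $m$ which start at a non-negative integer of parity $\kappa$ and visit $-1$. For $m\leq N+1$ such a path starts at height at most $N$ and cannot also visit $N+1$. Together with the symmetry $y\mapsto N-y$, this gives the first formula.

Suppose a path of length $m+1$ visits $-1$ for the first time at its end. Its first $m$ steps, read backwards, form a non-negative path starting at $0$. There are $\binom{m}{\lfloor m/2\rfloor}$ such paths. Hence $u_\kappa(m+1)-2u_\kappa(m)$ equals $\binom{m}{\lfloor m/2\rfloor}$ if $m\equiv\kappa$, and $0$ otherwise. The four values follow by induction from $u_\kappa(0)=0$.
\end{proof}

\subsection{Roots as intervals}
In type $A_{n-1}^{(1)}$ there is a sequence $(t_i)_{i\in\mathbb Z}$ with $t_{i+n}=t_i+\delta$ such that $P$ consists of the $t_j-t_i$ with $0<j-i<n$. The coordinates $x=i+j\pmod{2n}$ and $y=j-i$ identify $P$ with a strip closed up to a cylinder. So $\bb$ is half the number of closed paths of length $2n$ in $\{0,\dots,n\}$. The eigenvalues of the adjacency matrix of this path graph give
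\[
\bb(A_{n-1}^{(1)})=\frac12\sum_{j=1}^{n+1}\Big(2\cos\frac{\pi j}{n+2}\Big)^{2n}
=\frac12\Big((n+2)\binom{2n}{n}-4^n\Big).
\]

In each of the other classical types, the real roots include $\pm\ep_i\pm\ep_j+k\delta$ for $1\leq i<j\leq n$, with $k$ even in type $D_{n+1}^{(2)}$. The simple roots include all $\ep_{i+1}-\ep_i$. The remaining ones are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
&\text{other real roots}&\text{other simple roots}\\\hline
C_n^{(1)}&\pm2\ep_i+k\delta&2\ep_1,\ \delta-2\ep_n\\
D_{n+1}^{(2)}&\pm\ep_i+k\delta&\ep_1,\ \delta-\ep_n\\
A_{2n}^{(2)}&\pm\ep_i+k\delta,\ \pm2\ep_i+(2k+1)\delta&\ep_1,\ \delta-2\ep_n\\
B_n^{(1)}&\pm\ep_i+k\delta&\ep_1,\ \delta-\ep_{n-1}-\ep_n\\
A_{2n-1}^{(2)}&\pm2\ep_i+2k\delta&2\ep_1,\ \delta-\ep_{n-1}-\ep_n\\
D_n^{(1)}&\text{none}&\ep_1+\ep_2,\ \delta-\ep_{n-1}-\ep_n
\end{array}
\]

In the two types $A^{(2)}$ we can replace $P$ by a smaller poset.

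\begin{lemma}\label{lhalf}
In types $A_{2n}^{(2)}$ and $A_{2n-1}^{(2)}$, the number $\bb$ is twice the number of lower sets of the poset $Q$ of positive real roots of height at most $\hgt\delta$.
\end{lemma}

\begin{proof}
Here $\delta$ and all roots of maximal length have odd height. So the roots of height $\hgt\delta+1$ have the form $\delta+\alpha_i$. By Lemma~\ref{lchain}, every root higher than $\delta$ lies above $\delta$. The lower sets of $P$ not containing $\delta$ are therefore the lower sets of $Q$. The involution $L\mapsto P\setminus(2\delta-L)$ exchanges them with those containing $\delta$.
\end{proof}

A \emph{scale} is a sequence $(t_i)_{i\in\mathbb Z}$ with $t_{i+N}=t_i+\sigma$, built from one of the periods
\[
(-E,E),\qquad(-E,0,E),\qquad(-E,0,E,\delta),
\]
where $E=(\ep_1,\dots,\ep_n)$ and $-E=(-\ep_n,\dots,-\ep_1)$. We take $\sigma=\delta$ in the first two cases and $\sigma=2\delta$ in the third. Index the scale so that $t_{c-i}=-t_i$, where $c=0$ if $0$ occurs in it and $c=1$ otherwise.

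For $0<j-i<N$, attach the element $t_j-t_i$ to the cell $(x,y)=(i+j-c,\,j-i)$. This element is invariant under $x\mapsto-x$ and $x\mapsto x+2N$, so we may assume $0\leq x\leq N$. Columns $0$ and $N$ contain the elements $2t_j$ and $2t_j-\sigma$, respectively. Passing to $(x\pm1,y+1)$ moves one end of the interval $[i,j]$ outwards by one step. Comparing with the list of roots, we obtain these bijections with strips:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|l|l|l}
&\text{poset}&\text{period}&\text{columns}&\text{number of lower sets}\\\hline
C_n^{(1)}&P&(-E,E)&0\leq x\leq N&\bw(2n,2n,0)\\
D_{n+1}^{(2)}&P&(-E,0,E,\delta)&0<x<N&\bw(2n,2n+2,0)\\
A_{2n}^{(2)}&Q&(-E,0,E)&0<x\leq N&\bw(2n,2n+1,0)
\end{array}
\]
In these three cases the steps $t_{i+1}-t_i$ are the simple roots, and the list shows that every cover arises by moving one end of an interval. So the bijections are isomorphisms of posets. Lemmas~\ref{lpaths} and~\ref{lhalf} now give Theorem~\ref{tmain} for these types.

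\subsection{Diagrams with a fork}
For the three remaining types we use an inclusion--exclusion familiar from the finite type $D$, compare \cite{KOP}. Write $R=Q$ in type $A_{2n-1}^{(2)}$ and $R=P$ in the other two. The substitution $\phi:\ep_n\mapsto\delta-\ep_n$ is a diagram automorphism and acts on $R$. Let $R^\phi\subset R$ consist of the roots with positive coefficient of $\ep_n$.

Call a lower set $L\subset R$ \emph{$\phi$-adapted} if $\phi L\cap R^\phi\subset L\cap R^\phi$. Whenever these two subsets of $R^\phi$ are nested, in either direction, we have
\begin{equation}\label{eqfork}
[L\text{ is $\phi$-adapted}]+[\phi L\text{ is $\phi$-adapted}]-[L=\phi L]=1,
\end{equation}
where brackets denote indicators. If they are not nested, the left hand side is $0$.

The $\phi$-adapted sets are the lower sets for the order obtained by adding the relations $\alpha<\phi\alpha$ for $\alpha\in R^\phi$. In the scale, a new relation moves an end of an interval between the neighbours $\ep_n$ and $\delta-\ep_n$. Adding the simple root $\delta-\ep_{n-1}-\ep_n$ moves an end by two steps. Thus the enlarged order is again the order of a strip. The $\phi$-invariant sets are the lower sets of the poset of $\phi$-orbits, which is obtained by setting $\ep_n=\delta/2$. This merges two neighbours in the scale and decreases $N$ by one.

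\emph{Type $B_n^{(1)}$.} Here $R^\phi$ is a chain, so \eqref{eqfork} holds for all $L$. We use the period $(-E,0,E)$ and the columns $0<x<N$. Summing \eqref{eqfork} over $L$ gives
\begin{align*}
\bb&=2\bw(2n-1,2n+1,0)-\bw(2n-2,2n,0)\\
&=2\Big((2n+3)4^{n-1}-n\tbinom{2n}{n}\Big)-\Big((n+1)4^{n-1}-2(n-1)\tbinom{2n-2}{n-1}\Big).
\end{align*}
Since $n\binom{2n}{n}=2(2n-1)\binom{2n-2}{n-1}$, this is the stated value.

\emph{Type $A_{2n-1}^{(2)}$.} Again $R^\phi$ is a chain, with largest element $2\ep_n$. We use the period $(-E,E)$ and the columns $0\leq x<N$. The strip accounts for all of $R$ except the root $2\delta-2\ep_n$, which is maximal. In the enlarged order this root covers the cells $(0,2n-1)$ and $(2,2n-1)$. The adapted sets containing it correspond to the paths of length $2n-1$ in $\{0,\dots,2n\}$ with $q_0=q_2=2n$. There are $\binom{2n-3}{n-1}$ of these.

In the poset of orbits, $\{2\ep_n,2\delta-2\ep_n\}$ is the only element outside the strip, and it covers $(1,2n-2)$. The invariant sets containing it correspond to the paths of length $2n-2$ in $\{0,\dots,2n-1\}$ with $q_1=2n-1$. Their number is again $\binom{2n-3}{n-1}$. Hence
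\begin{align*}
\tfrac12\bb&=2\bw(2n-1,2n,0)-\bw(2n-2,2n-1,0)+\tbinom{2n-3}{n-1}\\
&=(3n+\tfrac72)4^{n-1}-(6n-3)\tbinom{2n-2}{n-1},
\end{align*}
as required.

\emph{Type $D_n^{(1)}$.} There is a second automorphism $\psi:\ep_1\mapsto-\ep_1$. Define $\psi$-adapted sets in the same way, using the set $R^\psi$ of roots with negative coefficient of $\ep_1$. Each of $R^\phi$ and $R^\psi$ has exactly one pair of incomparable elements, and this pair lies in
\[
X=\{\ep_n\pm\ep_1,\ \delta-\ep_n\pm\ep_1\}.
\]
Call $L$ \emph{crossed} if $L\cap X$ is one of the two $\phi\psi$-orbits in $X$. Then \eqref{eqfork} and its analogue for $\psi$ both hold unless $L$ is crossed, in which case both left hand sides vanish.

Multiply the two left hand sides and sum over $L$. The automorphisms commute, and each preserves the property of being adapted for the other. We use the period $(-E,E)$ and the columns $0<x<N$, merging no pair, one pair or both pairs of neighbours. The number of lower sets which are not crossed is then
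\begin{multline*}
4\bw(2n-2,2n,1)-4\bw(2n-3,2n-1,0)+\bw(2n-4,2n-2,0)\\
=(9n+12)4^{n-2}-4n\tbinom{2n-2}{n-1}-2(n-2)\tbinom{2n-4}{n-2}.
\end{multline*}
Here we used that $\bw(m,N,\kappa)$ does not depend on $\kappa$ for odd $N$.

Now let $L$ be crossed. Both $\phi$ and $\psi$ exchange $L\cap X$ with $X\setminus L$, and every root in $P\setminus X$ is fixed by one of them. So $L$ contains every root strictly below an element of $X$, and no root strictly above one. The roots incomparable with all of $X$ are $\ep_i+\ep_j$ and $\delta-\ep_i-\ep_j$ for $2\leq i<j\leq n-1$. They form two mutually incomparable posets, a shifted staircase and its dual. Each has $2^{n-3}$ lower sets, indexed by strict partitions with parts at most $n-3$, and these can be chosen freely. Thus there are $2\cdot4^{n-3}$ crossed sets. Adding them completes the proof of Theorem~\ref{tmain} in the classical types.

\section{A uniform formula and the exceptional types}\label{s4}

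In Subsections~\ref{s41}--\ref{s44} we have $\hg=\g^{(1)}$. Let $\Delta_+$ be the set of positive roots of $\g$ and $\theta$ the highest root. Put
\[
\cH=\{\gamma\in\Delta_+:\langle\gamma,\theta^\vee\rangle=1\}=\{\gamma\in\Delta_+:\theta-\gamma\in\Delta_+\}.
\]

\subsection{Lower sets and inversion sets}\label{s41}
The parametrization of the lower sets of $\cH$ by long roots is due to Panyushev \cite{Pa1,Pa2,Pa4}. His work \cite{Pa3} also studies centralizers of abelian ideals. We need to control inclusions between these sets, so we include proofs.

For $w$ in a finite Weyl group, let $\Inv(w)$ be the set of positive roots made negative by $w$. A set of positive roots has this form if and only if both it and its complement are closed under addition \cite[Proposition~5.10]{Ko}. Call a set of roots \emph{sum-free} if no sum of two of its elements is a root.

\begin{lemma}\label{linv}
Let $\lambda$ be a dominant coweight of a finite root system with Weyl group $W$, and let $M$ be the set of roots $\beta$ with $\langle\beta,\lambda\rangle=1$. Assume one of the following:
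\begin{enumerate}[$($a$)$]
\item $\langle\beta,\lambda\rangle\leq1$ for all roots $\beta$; in this case put $O=W\lambda$;
\item the root system is that of $\g$ and $\lambda=\theta^\vee$; in this case put $O=\Lambda$.
\end{enumerate}
Then the sum-free lower sets of $M$ are exactly the inversion sets contained in $M$, and $\Inv(w)\mapsto w\lambda$ is an anti-isomorphism from their poset onto $O$.
\end{lemma}

\begin{proof}
A subset of $M$ is closed under addition exactly when it is sum-free. By Lemma~\ref{lchain}, its complement in the positive roots is closed exactly when the subset is a lower set of $M$. Further, $\Inv(w)\subset M$ means that $w$ is the shortest element of its coset modulo the stabilizer of $\lambda$ and, in case (b), that $w\theta>0$. This gives the bijection.

If $\Inv(w)\subset\Inv(w')$, then $w'$ is obtained from $w$ by left multiplications by simple reflections, each increasing the length. Hence $w'\lambda\leq w\lambda$.

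Conversely, let $\xi=w\lambda$ and $\xi'=w'\lambda$ lie in $O$, with $\xi'<\xi$. They have equal length, so $(\xi-\xi',\xi)>0$. Thus $\langle\alpha_i,\xi\rangle>0$ for some $\alpha_i^\vee\leq\xi-\xi'$. This pairing equals $1$: otherwise we are in case (b) with $\xi=\alpha_i^\vee$, contradicting $0<\xi'<\xi$. So $\xi'\leq s_i\xi<\xi$ and $\Inv(s_iw)=\Inv(w)\cup\{w^{-1}\alpha_i\}\subset M$. Induction gives $\Inv(w)\subset\Inv(w')$.
\end{proof}

For $\mu\in\Lambda$, let $L_\mu\subset\cH$ be the corresponding sum-free lower set. Let $\sigma(\mu)$ be the set of long nodes $i$ with $\alpha_i^\vee\leq\mu$. The minimal elements of $\Lambda$ are the simple coroots of the long nodes, so $\sigma(\mu)$ is nonempty. It is a subtree of the Dynkin diagram, being the intersection of two subtrees.

For a lower set $L\subset\cH$, put $L^*=\cH\setminus(\theta-L)$. This is an inclusion-reversing involution on lower sets, and $L$ is sum-free if and only if $L\subset L^*$.

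\begin{lemma}\label{lheis}
Every lower set of $\cH$ has exactly one of the forms $L_\mu$, with $\mu\in\Lambda$ not simple, or $L_\nu^*$, with $\nu\in\Lambda$. Moreover, $L_\mu\subset L_\nu^*$ if and only if $\sigma(\mu)\cap\sigma(\nu)\neq\varnothing$.
\end{lemma}

\begin{proof}
Suppose that neither $L$ nor $L^*$ is sum-free. Then there are roots $\gamma,\theta-\gamma\in L$ and $\gamma',\theta-\gamma'\in\cH\setminus L$. Since $(\gamma,\theta)>0$, we may assume $(\gamma,\gamma')>0$. Then $\gamma-\gamma'$ is a root, which forces $\gamma<\gamma'$. This gives $\theta-\gamma'<\theta-\gamma$, a contradiction.

If $L\subsetneq L^*$, adding to $L$ a minimal element of $L^*\setminus L$ gives a larger sum-free lower set. So $L=L^*$ exactly when $L$ is a maximal sum-free lower set, that is, $L=L_{\alpha_i^\vee}$ for a long node $i$. This proves the first claim. Finally, $L_\mu\subset L_\nu^*$ says that $L_\mu\cup L_\nu$ is sum-free, that is, contained in some $L_{\alpha_i^\vee}$. By Lemma~\ref{linv}, this means $i\in\sigma(\mu)\cap\sigma(\nu)$.
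\end{proof}

\subsection{Proof of Theorem~\ref{tuni}}
Let $\mathbf m(L)$ be the number of lower sets of $\Delta_+$ which meet $\cH$ in $L$. Define
\begin{equation}\label{eqca}
\bc(\mu)=\mathbf m(L_\mu),\qquad
\ba(\mu)=\sum_{\nu\in\Lambda,\ \nu\geq\mu}\mathbf m(L_\nu^*).
\end{equation}

We have $P=\Delta_+\sqcup(\delta-\Delta_+)$. The only covers between the two parts are
\[
\gamma<\gamma+\alpha_0=\delta-(\theta-\gamma),\qquad\gamma\in\cH.
\]
To an upper set $U\subset P$ attach $I=U\cap\Delta_+$ and $J=\{\beta\in\Delta_+:\delta-\beta\notin U\}$. We obtain precisely those pairs of upper sets of $\Delta_+$ for which $\theta\notin I+J$. Let $\mathfrak i,\mathfrak j$ be the corresponding ad-nilpotent ideals. Then $[\mathfrak i,\mathfrak j]$ is an ad-nilpotent ideal, so it vanishes exactly when it does not contain $\g_\theta$, that is, when $\theta\notin I+J$. This proves the first claim.

In terms of $L=\cH\setminus I$ and $L'=\cH\setminus J$, the condition reads $L^*\subset L'$, which is symmetric in $L$ and $L'$. Thus
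\[
\bb=\sum_{L^*\subset L'}\mathbf m(L)\,\mathbf m(L').
\]
If $L=L_\mu$, the condition says that $L'=L_\nu^*$ with $\nu\geq\mu$. So the terms in which $L$ or $L'$ has the first form in Lemma~\ref{lheis} give the first sum in \eqref{equni}. In the other terms, $L=L_\mu^*$ and $L'=L_\nu^*$, and the condition is $\sigma(\mu)\cap\sigma(\nu)\neq\varnothing$. This intersection is empty or a tree, so the indicator of the condition equals its number of nodes minus its number of edges. Summing over $\mu$ and $\nu$ gives the last two sums in \eqref{equni}.\qed

\subsection{A recursion along the Dynkin diagram}
Assume that $\g$ is not of type $A$ or $C$ (here $B_2=C_2$). Then $\theta^\vee$ is the fundamental coweight of a long node $p$. Regard the Dynkin diagram of $\g$ as a tree with root $p$. For a node $k$, let $T_k$ be the set of its proper descendants, and let $O_k$ be the orbit of $\alpha_k^\vee$ under the Weyl group of $T_k$.

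Root lengths do not increase away from $p$. So $\alpha_k^\vee$ takes only the values $0$ and $-1$ on the set $\Delta_+(T_k)$ of positive roots supported on $T_k$. Let $M_k$ be the subset on which it is $-1$. Lemma~\ref{linv}(a), applied to $-\alpha_k^\vee$, gives an order isomorphism $\xi\mapsto K_\xi$ from $O_k$ to the lower sets of $M_k$. Let $\bd(\xi)$ be the number of lower sets of $\Delta_+(T_k)$ containing $K_\xi$.

Write $\pi_j\zeta$ for the largest element of $O_j$ below $\zeta$, and put $\pi_j\zeta=\alpha_j^\vee$ if no element of $O_j$ is below $\zeta$. The proof of the next proposition shows that this is well defined wherever we use it. For $\nu\in\Lambda$, let $k(\nu)$ be the node of $\sigma(\nu)$ nearest to $p$.

\begin{proposition}\label{prec}
For $\xi\in O_k$ and $\mu\in\Lambda$ we have
\begin{gather*}
\bd(\xi)=\sum_{\zeta\in O_k,\ \zeta\geq\xi}\ \prod_{j\text{ a child of }k}\bd(\pi_j\zeta),\\
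\bc(\mu)=\bd\big(\pi_p(\theta^\vee-\mu)\big),\qquad
\ba(\mu)=1+\sum_{\nu\in\Lambda,\ \nu\geq\mu}\bc(\alpha_{k(\nu)}^\vee).
\end{gather*}
\end{proposition}

\begin{proof}
Let $R_j$ be the set of roots supported on $\{j\}\cup T_j$ in which $\alpha_j$ has coefficient $1$. Then $R_p=\cH$, and $M_k$ is the disjoint union of the $R_j$ over the children $j$ of $k$. For $\eta=v\alpha_j^\vee\in O_j$ with $\Inv(v)=K_\eta$, put
\[
K_\eta^+=\Inv(vs_j)=\{\alpha_j\}\cup(\alpha_j+K_\eta)\subset R_j.
\]
The only covers from $\Delta_+(T_j)$ to $R_j$ are $\beta<\beta+\alpha_j$ with $\beta\in M_j$. For a lower set $K$ of $R_j$, the set $\{\beta\in M_j:\beta+\alpha_j\in K\}$ is a lower set of $M_j$, so it equals $K_{\eta_0}$ for some $\eta_0\in O_j$. We conclude:
\begin{enumerate}
\item[$(*)$] The number of lower sets of $\Delta_+(T_j)\cup R_j$ meeting $R_j$ in $K$ is $\bd(\eta_0)$. Here $\eta_0$ is the largest $\eta$ with $K_\eta^+\subset K$ if $K\neq\varnothing$, and $\eta_0=\alpha_j^\vee$ if $K=\varnothing$.
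\end{enumerate}

If $j$ is a child of $k$, then $vs_j\alpha_k^\vee=\alpha_k^\vee+\eta$. So for $\zeta\in O_k$ we have $K_\eta^+\subset K_\zeta$ if and only if $\eta\leq\zeta$. By $(*)$, the product in the first formula counts the lower sets of $\Delta_+(T_k)$ which meet $M_k$ in exactly $K_\zeta$. Summing over $\zeta\geq\xi$ proves that formula.

For $j=p$ we have $vs_p\theta^\vee=\theta^\vee-\eta$, so $K_\eta^+=L_{\theta^\vee-\eta}$. This set lies in $L_\mu$ if and only if $\eta\leq\theta^\vee-\mu$. The only lower set of $\Delta_+$ containing $\theta$ is $\Delta_+$ itself, which meets $\cH$ in $L_{\theta^\vee}^*$. So $(*)$ gives the second formula.

Finally, $\sigma(\theta^\vee-\eta)$ is a subtree containing $p$, since $\alpha_p^\vee$ has coefficient $2$ in $\theta^\vee$ and $1$ in $\eta$. It therefore meets $\sigma(\nu)$ if and only if it contains $k(\nu)$. By Lemma~\ref{lheis}, the sets $L_\nu^*$ and $L_{\alpha_{k(\nu)}^\vee}$ contain the same sets $K_\eta^+$. Hence $\mathbf m(L_\nu^*)=\bc(\alpha_{k(\nu)}^\vee)$, except that $1$ must be added for $\nu=\theta^\vee$. This proves the third formula.
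\end{proof}

\subsection{The untwisted exceptional types}\label{s44}
We number nodes as in \cite{Bo} and write a coroot as its string of coefficients. In type $G_2$ we have $\Lambda=\{01,11,12\}$. The values of $\bc$ are $1,2,2$, and those of $\ba$ are $4,3,2$. So $\bb=2(6+4)+16=36$.

In types $F_4,E_6,E_7,E_8$ we have $p=1,2,1,8$, respectively, and the involution $\xi\mapsto\bar\xi=\theta^\vee-\xi$ permutes $O_p$. Tables~\ref{tab1} and~\ref{tab2} record the output of Proposition~\ref{prec}, with one row for each pair $\{\xi,\bar\xi\}$. They are read as follows.

The \emph{truncations} of $\xi$ are $\xi$ itself and the coroots obtained from it by repeatedly subtracting the simple coroot of the support which is nearest to $p$, for as long as the result is a coroot. The third column lists $\bd$ on the truncations, in this order. The fourth lists $\ba$ on those which lie in $\Lambda$. The function $\bc$ has the same value $\bc(\xi)=\bd(\bar\xi)$ on all of the latter. Underlined entries belong to simple coroots, and the entries just before them are the $\ba(\alpha_i^\vee+\alpha_j^\vee)$. The remaining values needed are
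\[
\bc(\bar\xi)=\bd(\xi),\qquad\bc(\theta^\vee)=\bd(\alpha_p^\vee),\qquad\ba(\theta^\vee)=2.
\]

\begin{table}[ht]
\footnotesize
\[
\begin{array}{l|r|l|l|r}
\xi&\bc(\xi)&\bd&\ba&\ba(\bar\xi)\\\hline
\multicolumn{5}{c}{F_4,\quad\theta^\vee=2321}\\\hline
1000&1&20&\un{10}&3\\
1100&2&15,5&9,\un{15}&4\\
1110&3&10,3,2&8,12&5\\
1111&6&4,1,1,1&6,8&6\\\hline
\multicolumn{5}{c}{E_6,\quad\theta^\vee=122321}\\\hline
010000&1&132&\un{22}&3\\
010100&2&107,25&21,\un{39}&4\\
011100&3&62,15,2&18,30,\un{36}&5\\
010110&3&62,15,2&18,30,\un{36}&5\\
111100&6&20,5,1,1&12,18,21,\un{27}&6\\
010111&6&20,5,1,1&12,18,21,\un{27}&6\\
011110&5&42,9&16,24&7\\
111110&11&15,3&11,15&9\\
011111&11&15,3&11,15&9\\
111111&26&6,1&8,10&12\\\hline
\multicolumn{5}{c}{E_7,\quad\theta^\vee=2234321}\\\hline
1000000&1&672&\un{34}&3\\
1010000&2&540,132&33,\un{63}&4\\
1011000&3&408,104,28&32,60,\un{84}&5\\
1111000&4&210,48,14,1&28,48,60,\un{64}&6\\
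1011100&4&256,62,18,5&30,54,72,\un{84}&6\\
1011110&6&120,26,8,3,2&26,44,56,64,\un{76}&7\\
1011111&12&32,6,2,1,1,1&18,28,34,38,44,\un{56}&8\\
1111100&6&162,34,9&27,45,54&8\\
1111110&10&88,16,4&24,38,44&10\\
1111111&22&26,4,1&17,25,28&12\\
1112100&7&108,20&24,36&9\\
1112110&13&68,11&22,32&12\\
1112111&31&22,3&16,22&15\\
1112210&16&40,6&18,24&13\\
1112211&45&16,2&14,18&17\\
1112221&65&8,1&10,12&18
\end{array}
\]
\caption{The recursion in types $F_4$, $E_6$ and $E_7$}\label{tab1}
\end{table}

\begin{table}[ht]
\footnotesize
\[
\begin{array}{l|r|l|l|r}
\xi&\bc(\xi)&\bd&\ba&\ba(\bar\xi)\\\hline
00000001&1&4160&\un{58}&3\\
00000011&2&3327,833&57,\un{111}&4\\
00000111&3&2494,651,182&56,108,\un{156}&5\\
00001111&4&1843,469,140,42&55,105,150,\un{190}&6\\
00011111&5&1374,329,98,32,10&54,102,144,180,\un{210}&7\\
00111111&6&882,187,52,17,6,2&52,96,132,160,180,\un{192}&8\\
01011111&6&791,163,44,14,5,1&51,93,126,150,165,\un{171}&8\\
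10111111&8&396,67,16,5,2,1,1&46,80,104,120,130,136,\un{144}&9\\
01111111&8&628,119,30,9,3&50,90,120,140,150&10\\
11111111&12&329,51,11,3,1&45,77,98,110,115&12\\
01121111&9&458,78,18,5&48,84,108,120&11\\
11121111&15&278,40,8,2&44,74,92,100&14\\
01122111&10&318,48,10&45,75,90&12\\
11221111&18&176,22,4,1&40,64,76,80&15\\
11122111&18&216,28,5&42,68,80&16\\
11222111&24&154,18,3&39,61,70&18\\
11232111&28&112,12,2&36,54,60&19\\
12232111&34&64,6,1&30,42,45&20\\
01122211&11&206,27&40,60&13\\
11122211&21&152,17&38,56&18\\
11222211&30&118,12&36,52&21\\
11232211&38&94,9&34,48&23\\
12232211&50&58,5&29,39&25\\
11233211&43&66,6&30,40&24\\
12233211&64&48,4&27,35&27\\
12243211&76&36,3&24,30&28\\
12343211&93&24,2&20,24&29\\
22343211&120&12,1&14,16&30
\end{array}
\]
\caption{The recursion in type $E_8$, where $\theta^\vee=23465432$}\label{tab2}
\end{table}

Substituting the tables into \eqref{equni} gives
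\begin{align*}
\bb(F_4^{(1)})&=2\cdot396+325-81=1036,\\
\bb(E_6^{(1)})&=2\cdot4766+6055-3123=12464,\\
\bb(E_7^{(1)})&=2\cdot30786+32245-19505=74312,\\
\bb(E_8^{(1)})&=2\cdot223396+207062-147934=505920.
\end{align*}

\begin{remark}
{\rm The tables admit two checks. The number $\sum_i\ba(\alpha_i^\vee)-\sum_{\{i,j\}}\ba(\alpha_i^\vee+\alpha_j^\vee)$ counts the abelian ideals of $\mathfrak b$. It comes out as $2^n$, in agreement with Peterson's theorem (see \cite{Pa1,Su}). Adding the values of $\bc$ on the non-simple elements of $\Lambda$ must give $\Cat$, and indeed we get $105$, $833$, $4160$ and $25080$.}
\end{remark}

\subsection{The twisted exceptional types}
Here $\alpha_0=\delta-\theta_s$, where $\theta_s$ is the highest short root of the finite system $\Delta$ of type $G_2$ or $F_4$. Divide $P$ into levels by the coefficient of $\alpha_0$. Level $0$ is $\Delta_+$ and level $r$ is $r\delta-\Delta_+$. For $0<k<r$, level $k$ consists of $k\delta$ and the $k\delta+\beta$ with $\beta\in\Delta$ short.

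For a lower set $L$ of level $1$, put $\partial L=\{\beta\in\Delta_+:\beta+\alpha_0\in L\}$. The number $f(L)$ of ways to extend $L$ to level $0$ is the number of lower sets of $\Delta_+$ containing $\partial L$. Extensions to level $r$ are counted in the same way, using the involution of $P$.

\emph{Type $D_4^{(3)}$.} Levels $1$ and $2$ are chains with seven elements. The $(3+k)$-th element of level $1$ is covered by the $k$-th element of level $2$ for $1\leq k\leq4$, and there are no other covers between these levels. So a lower set can contain $i$ elements of level $1$ and omit $j$ elements of level $2$ exactly when $i=7$, $j=7$ or $i+j\geq10$. There are then $f_if_j$ such lower sets, where $(f_0,\dots,f_7)=(8,8,6,4,3,2,1,1)$ is read off from the root poset of $G_2$. The pairs with $i=7$ or $j=7$ contribute $2\cdot33-1=65$, and the others contribute $15$. Thus $\bb=80$.

\emph{Type $E_6^{(2)}$.} We now write roots of $F_4$ as strings of coefficients, so $\theta_s=1232$. Let $L^*$ be the complement of $2\delta-L$ in level $1$. Exactly one of $L$ and $L^*$ contains $\delta$, and $\delta$ is comparable with all of level $1$. Hence
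\[
\bb=2\sum_{L\not\ni\delta}f(L)f(L^*).
\]
The elements of level $1$ below $\delta$ are $\alpha_0$ and the $\alpha_0+\beta$, where $\beta$ is one of the eight roots with last coefficient $1$ or belongs to the chain $0122<1122<1222$. Let $t$ be the number of elements of this chain in $\partial L$.

The set $\partial L^*$ contains $1232$, and the only positive roots not below $1232$ form the chain $1242<1342<2342$. Exactly $t$ elements of that chain are missing from $\partial L^*$, so $f(L^*)=t+1$.

The number $f(L)$ counts the antichains among the positive roots lying below no element of $\partial L$. Its values are listed below. A column is labelled by the maximal elements of $\partial L$ among the eight roots with last coefficient $1$.
{\small
\[
\begin{array}{c|cccccccccc}
t&\varnothing&0001&0011&0111&1111&0121&0121,1111&1121&1221&1231\\\hline
0&105&85&65&50&28&36&24&18&12&8\\
1&&&&&&23&17&14&10&7\\
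2&&&&&&&&10&8&6\\
3&&&&&&&&&6&5
\end{array}
\]
}
The entry $105$ occurs twice, for $L=\varnothing$ and $L=\{\alpha_0\}$. Therefore
\[
\bb=2(536+2\cdot71+3\cdot24+4\cdot11)=1588.
\]
This completes the proof of Theorem~\ref{tmain}.

\begin{remark}
{\rm We have not found an expression for $\bb$ which is both independent of the type and free of recursion. A product over the exponents, as for $\Cat$, should not be expected: $\bb(E_7^{(1)})=2^3\cdot7\cdot1327$, and $1327$ is prime.}
\end{remark}

\section{Supports of arbitrary ideals}\label{s5}

Let $\hg=\g^{(1)}$ with $\g$ of rank $n$, realized by loops in the variable $t$. Let $h_1,\dots,h_n\in\mathfrak h$ be the simple coroots and put $h_0=-\theta^\vee$. The first part of the following proof recovers the general shape of supports found in \cite[Section~4.1]{BM}.

\begin{proof}[Proof of Theorem~\ref{tsupp}]
An ideal $\mathfrak i$ is the sum of its intersections with the root spaces. So it is determined by the data
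\[
U_k=\{\alpha\in P:\hg_{\alpha+k\delta}\subset\mathfrak i\}\quad(k\geq0),\qquad
V_k=\{v\in\mathfrak h:v\otimes t^k\in\mathfrak i\}\quad(k\geq1).
\]
Such data define an ideal exactly when the corresponding space is stable under all $x_i$. This means that each $U_k$ is an upper set and that, for $k\geq1$,
\begin{equation}\label{eqUV}
\delta-\alpha_i\in U_{k-1}\ \Rightarrow\ h_i\in V_k,\qquad\qquad
\alpha_i(V_k)\neq0\ \Rightarrow\ \alpha_i\in U_k.
\end{equation}

The maximal elements of $P$ are the $\delta-\alpha_i$, so $U_{k-1}\neq\varnothing$ implies $V_k\neq0$. For $\mathfrak i\neq0$, let $l$ be minimal with $V_l\neq0$. Then $U_k=\varnothing$ for $k<l-1$. Put
\[
X=\{i:\delta-\alpha_i\in U_{l-1}\},\qquad Y=\{i:\alpha_i\notin U_l\}.
\]
The roots $\alpha_i$ with $i\in Y$ vanish on $V_l$, and any $n$ of the simple roots restrict to a basis of $\mathfrak h^*$. Hence $|Y|\leq n-1$. Also $\alpha_j(h_i)=0$ for $i\in X$ and $j\in Y$, which says that $X\subset Y^\perp$.

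The set $U_l$ contains at least two simple roots, and $\delta-\alpha_i\geq\alpha_j$ for all $j\neq i$. So $U_l$ contains every $\delta-\alpha_i$. By \eqref{eqUV} we get $V_k=\mathfrak h$ and $U_k=P$ for all $k>l$. Two nonzero ideals are therefore equivalent if and only if they have the same pair $(U_{l-1},U_l)$.

Conversely, any pair of upper sets with $|Y|\leq n-1$ and $X\subset Y^\perp$ occurs. Indeed, taking $V_l=\bigcap_{j\in Y}\ker\alpha_j$ gives a nonzero space satisfying \eqref{eqUV}.

It remains to count these pairs for a fixed $Y$. A lower set of $P$ whose simple roots all lie in a proper subdiagram $Z$ is the same as a lower set of the finite root poset of $Z$. Thus $P\setminus U_l$ is a lower set for $Y$ containing all its simple roots, and it can be chosen in $\Cat^+(Y)$ ways. Similarly, $\delta-U_{l-1}$ is a lower set of $P$ whose simple roots lie in $Y^\perp$. It can be chosen in $\Cat(Y^\perp)$ ways if $Y\neq\varnothing$, and in $\bb$ ways if $Y=\varnothing$.
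\end{proof}

For $\hat{\mathfrak{sl}}_2,\dots,\hat{\mathfrak{sl}}_6$, Theorem~\ref{tsupp} gives
\[
4,\quad18+3=21,\quad82+18=100,\quad370+85=455,\quad1648+371=2019.
\]
The first four values agree with those found by direct calculation in \cite[Section~4.3]{BM}.

\end{document}
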